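\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ld}{\mathtt{ld}}
\newcommand{\st}{\mathtt{st}}
\newcommand{\last}{\mathit{last}}
\newcommand{\beh}{\mathit{beh}}
\newcommand{\perm}{\mathit{perm}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lt}[3]{\langle #1,#2,#3\rangle}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\Cpp}{\mathsf{Cpp}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mloc}{\mathsf{M}_{\mathrm{loc}}}
\newcommand{\Mc}{\mathsf{M}_{\mathrm{c}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\pl}{\quad\Big\|\quad}

\title{An optimal solution to the thin-air problem\\ for relaxed loads and stores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
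\maketitle

\begin{abstract}
The C++ memory model admits the optimizations that compilers perform, but it also lets values appear out of thin air. This article determines the strongest model that can replace it, for programs made of relaxed loads, relaxed stores and opaque calls such as fences and locks. The model has a short explicit definition. It validates every thread-local transformation that is correct for C++, as well as thread inlining and global value-range optimizations. It excludes thin-air values, gives sequential consistency to race-free programs, and requires no extra fences on multi-copy atomic processors. Conversely, each of its behaviors is exhibited on a sequentially consistent machine after some sequence of these transformations. A variant covers processors such as Power.
\end{abstract}

\section{Introduction}

What should a compiler for concurrent programs be proved to preserve? For sequential programs, Leroy's CompCert back-end \cite{Leroy} shows that the question can be answered for a realistic compiler. Leroy names shared memory as a limit of this result and proposes to confine its extension to race-free programs \cite[section 17.7]{Leroy}, a route that has since been followed \cite{Jiang}. Lock-free code, however, races on purpose. To state a correctness theorem for such code, one needs a source-level memory model that the compiler's own optimizations respect.

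The C++ standard supplies one, at a price. Let $x$ and $y$ be shared locations, initially $0$, and consider
\begin{equation}\label{e:oota}
r:=x;\ y:=r \pl s:=y;\ x:=s;\ \mathtt{print}(s).
\end{equation}
The formal rules for relaxed accesses allow this program to print $42$. To see why, replace $y:=r$ by ``if $r=42$ then $y:=r$ else $y:=42$''. A compiler may simplify this to $y:=42$ and move it before the load. Printing $42$ then becomes legitimate, through an execution with exactly the same loads and stores. Batty et al.\ \cite{Batty} showed that no condition on individual executions can solve this \emph{thin-air problem}, and described it as a major open problem of programming language semantics.

One remedy is to forbid the reordering of loads with later stores \cite{BoehmDemsky,RC11}, which changes compilation. Many models try to keep this reordering \cite{JMM,PPS,JR,PS,PS2,Weakestmo,MRD,PwP,PwT,SMRD}. Each was first designed and then checked against a list of optimizations. They disagree on which outcomes are thin air, and to our knowledge none has been shown to allow only what compilers force it to allow. Some natural transformations also remain out of reach: running two threads as one is unsound in the promising semantics \cite{PS}.

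We solve the problem optimally for a core language of relaxed loads, relaxed stores and opaque calls, with arbitrary control flow. We define a model $\M$ and prove the following.
\begin{enumerate}
\item $\M$ validates \emph{every} thread-local transformation that is correct for C++, whatever the called functions do. It also validates thread inlining (theorem~\ref{t:main}) and optimizations based on global value-range analysis (theorem~\ref{t:range}).
\item $\M$ admits no value that is excluded by an invariant of the threads (theorem~\ref{t:range}). Race-free programs have only sequentially consistent behaviors (theorem~\ref{t:drf}).
\item Loads and stores can be compiled to plain instructions on multi-copy atomic processors (theorem~\ref{t:hw}).
\item $\M$ is contained in \emph{every} model that contains sequential consistency and validates the first two kinds of transformations in item~1 (theorem~\ref{t:main}).
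\end{enumerate}
For a large class of threads, and without inlining, four textbook peephole rules already force all the behaviors of the model (theorem~\ref{t:peep}). A second model, optimal in the same sense, accommodates processors that are not multi-copy atomic (theorem~\ref{t:causal}).

The definition rests on one principle. A thread may access memory in any way it likes, provided that at every moment its actions so far can be completed into a run of its source code, without further information from other threads. Groups of threads may do the same collectively, along a tree. This principle descends from the certification of promises of Kang et al.\ \cite{PS}. What is new is that, in this form, it describes \emph{exactly} what correct compilers can do.

Section~\ref{s:framework} states the problem and section~\ref{s:model} defines the model. Sections~\ref{s:local} to~\ref{s:range} treat the program transformations, section~\ref{s:drf} race-free programs, and sections~\ref{s:hw} and~\ref{s:power} processors. Section~\ref{s:discussion} discusses the limits of the results and section~\ref{s:related} related work.

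\section{General framework}\label{s:framework}

\subsection{Threads and programs}

We fix finite sets of locations $x$ and values $v$, with at least two values. A \emph{memory} $m$ maps locations to values. An \emph{event} is a load $\ld(x,v)$, a store $\st(x,v)$, or a \emph{call} $a$. A call consists of a name, which includes the arguments, and a result. Fresh names are always available. Loads and stores are called \emph{accesses}. A \emph{trace} is a finite sequence of events, and its calls cut it into \emph{segments}.

\begin{definition}[Thread]
A thread is a nonempty, prefix-closed set $T$ of traces that is \emph{receptive}: if a trace of $T$ ends with a load or a call, then $T$ contains the variants of this trace with every other loaded value or call result.
\end{definition}

Sequential code with registers, loops, computed addresses and nondeterministic choice denotes a thread in the obvious way. Termination can be reported by a call.

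Calls get their meaning from a \emph{world}: a set of states $\sigma$, one of them initial, with transitions $(\sigma,m)\xrightarrow{a}(\sigma',m')$. A call can therefore block, perform input and output, operate a lock, or update memory atomically. A fence is a call that does nothing. A world is \emph{plain} if its transitions neither depend on the memory nor change it. A \emph{program} $P$ consists of an initial memory, a world, and threads $T_1,\dots,T_n$ with $n\ge1$.

\subsection{Executions}

A \emph{word} is a memory followed by a finite sequence of letters. An \emph{access letter} $\lt xv{v'}$ records that $x$ held $v$ and was left holding $v'$. It is \emph{changing} if $v\ne v'$. A \emph{call letter} $(a,m)$ records a call and the memory just after it. The initial memory and the memories in call letters are the \emph{headers} of the word. Each header opens a segment, and a prefix of a word always includes the first header. The last values known to a word are given by
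\[
\last(m)=m,\qquad \last(p\,\lt xv{v'})=\last(p)[x\leftarrow v'],\qquad \last(p\,(a,m))=m.
\]

The \emph{words of a trace} are obtained by turning each $\ld(x,v)$ into $\lt xvv$, each $\st(x,v')$ into $\lt xv{v'}$, and each call $a$ into $(a,m)$. The headers and the overwritten values $v$ of stores are chosen arbitrarily, since the thread does not see them. We call this choice the \emph{annotation}. We write $\sem T$ for the set of words of the traces of $T$, and we keep track of the trace from which a word comes.

For sets of words, $L_1\otimes L_2$ is the set of interleavings of a word of $L_1$ and a word of $L_2$ that have the same first header. A \emph{permutation} of a word is obtained by repeatedly exchanging adjacent access letters on different locations. The closure of $L$ under permutations is $\perm(L)$.

A word is an \emph{execution} for $P$ if the following hold:
\begin{itemize}
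\item it starts with the initial memory;
\item each letter $\lt xv{v'}$, preceded by the prefix $p$, has $v=\last(p)(x)$;
\item its call letters form a run of the world, in which $(a,m)$ preceded by $p$ takes the memory from $\last(p)$ to $m$.
\end{itemize}
The \emph{behavior} of an execution is its sequence of calls. Let $\beh(L)$ be the set of behaviors of the executions in $L$. A \emph{model} maps each program to a set of behaviors. The two reference models are
\[
\SC(P)=\beh\bigl(\sem{T_1}\otimes\dots\otimes\sem{T_n}\bigr),\qquad
\Cpp(P)=\beh\bigl(\perm\sem{T_1}\otimes\dots\otimes\perm\sem{T_n}\bigr).
\]
The first is sequential consistency. The second retains only the order of accesses to each location and the order imposed by calls. With calls read as sequentially consistent fences, it is the C++20 model on our fragment, that is, RC11 \cite{RC11} without its no-thin-air axiom. It lets program~\eqref{e:oota} print $42$, because the first thread can contribute $\lt y0{42}\lt x{42}{42}$.

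\subsection{Notions of correct compilation}

A model $\N$ \emph{validates} a transformation of $P$ into $P'$ if $\N(P')\subseteq\N(P)$.

\begin{definition}[Valid compilation]
A thread $Q$ is a valid compilation of $T$ if $\Cpp$ validates the replacement of $T$ by $Q$ in every program.
\end{definition}

This is the freedom that C++ gives to a compiler that sees one thread and knows nothing about the functions it calls. No list of optimizations is involved.

\emph{Inlining} replaces two threads by the single thread $T_1\otimes T_2$ whose traces are the interleavings of theirs. We have $\sem{T_1\otimes T_2}=\sem{T_1}\otimes\sem{T_2}$. A particular schedule, such as running $T_1$ before $T_2$, is a subset of this thread and hence a valid compilation of it.

\begin{definition}[Admissible model]
A model is admissible if it contains $\SC$ and validates inlining and all valid compilations.
\end{definition}

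$\Cpp$ is admissible, since $\perm(L_1\otimes L_2)\subseteq\perm(L_1)\otimes\perm(L_2)$. Admissible models are closed under intersection, so there is a least one. The difficulty is to describe it without reference to transformations, and to find out whether one can program against it.

\section{The memory model}\label{s:model}

\subsection{Summaries and justifications}

A \emph{chain} on $x$ from $v_0$ to $v_k$ is a list $\lt x{v_0}{v_1}\lt x{v_1}{v_2}\cdots\lt x{v_{k-1}}{v_k}$. The empty list is a chain from $v$ to $v$, for every $v$.

\begin{definition}[Summary]
A word $w$ summarizes a word $s$, written $s\succeq w$, if they have the same first header and the same call letters, and the following holds for each segment, with header $m$, and each location $x$. The letters of $s$ on $x$ can be cut into consecutive chains: first a \emph{header chain} from $m(x)$ to $m(x)$, then, for each letter $\lt xv{v'}$ of $w$ in turn, a chain from $v$ to $v'$.
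\end{definition}

An \emph{expansion} of $w$ is obtained by replacing each access letter, in place, by a chain with the same ends, and by inserting right after each header $m$ any chains from $m(x)$ to $m(x)$. The next lemma follows directly from the definitions.

\begin{lemma}\label{l:expand}
\begin{enumerate}
\item[(a)] The relation $\succeq$ is a preorder and is unaffected by permuting either word. If $s$ is an expansion of $w$, then $s\succeq w$. If $s\succeq w$, then some permutation of $s$ is an expansion of $w$.
\item[(b)] An expansion of an execution is an execution with the same behavior.
\item[(c)] If $w$ interleaves $w_1$ and $w_2$, and $s_i$ is an expansion of $w_i$, then some interleaving of $s_1$ and $s_2$ is an expansion of $w$.
\end{enumerate}
\end{lemma}

\begin{definition}[Justification]
A word $s$ justifies $p$ if $s\succeq p\,u$, where $u$ consists of one letter $\lt x{\last(p)(x)}{v_x}$ for each location $x$. The chains of these letters are the \emph{pending chains}. For a set $L$ of words,
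\[
L^*=\{w \mid \text{every prefix of $w$ is justified by some word of $L$}\}.
\]
\end{definition}

The pending chains are the work that remains to be done. They start from values that the thread has already seen. Different prefixes may have unrelated justifications. The operator $*$ is monotone, $L^*$ is prefix-closed, and $L\subseteq L^*$ when $L$ is prefix-closed.

\begin{lemma}\label{l:blind}
Let $s$ justify $p$.
\begin{enumerate}
\item[(a)] If $p=p'\,(a,m)$, then $s$ has a prefix $s'\,(a,m)$ with $s'\succeq p'$.
\item[(b)] If $s\in\sem T$, the chains can be chosen so that each pending chain is empty or begins with a store. Hence, for every memory $m$, there is $s'\in\sem T$ with $s'\succeq p\,u$, where $u$ has one letter of the form $\lt x{m(x)}{v_x}$ for each $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut $s$ after its last call. For (b), the loads that precede the first store of a pending chain all return $\last(p)(x)$. Move them to the preceding chain, which ends in this value. If anything remains, it begins with a store, whose annotation can be changed to $m(x)$.
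\end{proof}

\subsection{Definition of the model}

Let $\theta$ range over binary trees whose leaves are distinct thread indices. Define
\[
D(i)=\sem{T_i}^*,\qquad D(\theta_1,\theta_2)=\bigl(D(\theta_1)\otimes D(\theta_2)\bigr)^*.
\]

\begin{definition}[The models $\M$ and $\Mloc$]
\[
\M(P)=\bigcup_\theta\beh(D(\theta)),\qquad
\Mloc(P)=\beh\bigl(\sem{T_1}^*\otimes\dots\otimes\sem{T_n}^*\bigr),
\]
where the union is over the trees whose leaves are all the threads of $P$.
\end{definition}

We have $\SC\subseteq\Mloc\subseteq\M$. In $\Mloc$, each thread answers for its own actions. In $\M$, a group may also show the outside an action that its members can justify together.

\subsection{Examples}

All locations are initially $0$, and we omit headers. In
\[
r:=x;\ y:=1;\ \mathtt{print}(r)\pl s:=y;\ x:=s
\]
the first thread can contribute $\lt y01\lt x11$ and then print $1$. The prefix $\lt y01$ is justified by $\lt x00\lt y01$, with the load in the header chain. The longer prefixes are justified by the run that loads $1$. In program~\eqref{e:oota}, by contrast, the prefix $\lt y0{42}$ has no justification: the load of $x$ must lie in a header chain or a pending chain, and so returns $0$.

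The following example, after Kang et al.\ \cite{PS}, shows the role of groups:
\[
r:=x;\ \mathtt{if}\ r=0\ \mathtt{then}\ x:=1;\ \mathtt{print}(r)\pl y:=x\pl x:=y.
\]
The first two threads together can contribute $\lt y01$, justified by running one after the other with all accesses to $x$ pending. The third thread then sets $x$ to $1$. The group now contributes $\lt x11$ and prints $1$, justified by the run in which both members load $1$. This is impossible in $\Mloc$. There, the first changing letter must come from the first thread, which stores only when $r=0$.

\section{Thread-local compilation}\label{s:local}

\subsection{Characterization of valid compilations}

\begin{theorem}\label{t:valid}
The following are equivalent.
\begin{enumerate}
\item $Q$ is a valid compilation of $T$.
\item Every word justified by a word of $\sem Q$ is justified by a word of $\sem T$.
\item $\sem Q\subseteq\sem T^*$.
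\end{enumerate}
When they hold, $\sem Q^*\subseteq\sem T^*$.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Let $q\in\sem Q$ and $q\succeq p\,u$, with $u$ as in the definition of justification. We build a program that tests for $p$. Its initial memory is the first header of $p$. Its world permits only the following sequence $B$ of calls, with one call for each letter of $p\,u$. Let $p'$ be the prefix before the letter.
\begin{itemize}
\item For $\lt xv{v'}$, a call with a fresh name, which requires that $x$ hold $\last(p')(x)$ and sets $x$ to $v$.
\item For $(a,m)$, the call $a$, which requires the memory to be $\last(p')$ and sets it to $m$.
\end{itemize}
The threads are $Q$ and a thread $Z$ that makes the fresh calls in order.

Inserting each fresh call before its letter turns $p\,u$ into an execution with behavior $B$. By lemma~\ref{l:expand}, we can expand $p\,u$, within this execution, into a permutation of $q$. So $B$ is a $\Cpp$ behavior. By validity it remains one when $T$ replaces $Q$. Take such an execution, and let $T$ contribute a permutation of $s\in\sem T$.

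The word $s$ has the headers and calls of $p$. In each segment, the calls of $Z$ on $x$ cut the letters of $s$ on $x$ into consecutive pieces. Only $T$ changes $x$ within a piece. Each piece is therefore a chain from the value set just before it to the value required just after it. These are a header chain and the chains of the letters of $p$ on $x$. The last piece of the last segment starts from $\last(p)(x)$ and may end anywhere. Thus $s$ justifies $p$.

$2\Rightarrow3$ holds because $\sem Q$ is prefix-closed and every word justifies itself. The final claim also follows from~2.

$3\Rightarrow1$. Let $e$ be a $\Cpp$ execution of any program containing $Q$, and let $q'$ be the contribution of $Q$, a permutation of $q\in\sem Q$. By lemma~\ref{l:blind}(b) there is $s\in\sem T$ with $s\succeq q\,u$, where the letters of $u$ start from the memory $\last(e)$. Then $e\,u$ is an execution with the same behavior as $e$. Expanding $q'u$ within it into a permutation of $s$ gives an execution in which $T$ replaces $Q$.
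\end{proof}

The testing thread $Z$ needs nothing stronger than a compare-and-swap on one location.

\subsection{Code transformation}\label{s:transf}

Given $w\in\sem T^*$, we now compile $T$ so that it performs $w$ in program order. Let $h(w)$ be the trace obtained from $w$ as follows.
\begin{itemize}
\item A header $m$ becomes the loads $\ld(x,m(x))$ for all $x$, in a fixed order. For a call letter $(a,m)$, these loads follow the call $a$.
\item A letter $\lt xv{v'}$ becomes $\ld(x,v)$, followed by $\st(x,v')$ if $v'\ne v$.
\end{itemize}
One of the words of $h(w)$ is an expansion of $w$. A prefix of $h(w)$ is a \emph{checkpoint} if it is empty, ends with a call, or equals $h(p)$ for a prefix $p$ of $w$. Every prefix of $h(w)$ consists of a checkpoint followed by loads.

\begin{lemma}\label{l:check}
For each checkpoint $g$ there are a trace $t_g\in T$ and a list $u_g$ of stores to distinct locations with the following property. For every list $\ell$ of loads, every word of $g\,\ell\,u_g$ summarizes some word of $t_g$. If $g$ is empty, so are $t_g$ and $u_g$. If $g$ ends with a call, then $u_g$ is empty, $t_g$ ends with the same call, and the property persists when the result of this call is changed in both traces.
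\end{lemma}

\begin{proof}
Suppose $g=h(p)$. Let $t_g$ be the trace of a word $s$ that justifies $p$, with chains as in lemma~\ref{l:blind}(b). Let $u_g$ store the final value of each nonempty pending chain. We \emph{assign} the accesses of $t_g$ to those of $g\,u_g$.
\begin{itemize}
\item A header chain on $x$ goes to the load of $x$ generated by this header.
\item The chain of a letter $\lt xvv$ goes to its load.
\item The chain of a changing letter contains a store. The loads before its first store go to the load generated by the letter, and the rest goes to the store.
\item A nonempty pending chain goes to its store in $u_g$.
\end{itemize}
Each store of $g\,u_g$ receives a chain that begins with a store. So any annotation of $g\,\ell\,u_g$ can be matched by changing the annotation of $s$. The headers and the loads of $\ell$ receive empty chains.

Suppose $g=h(p)\,a$. Take a justification of the prefix $p\,(a,m)$ of $w$, cut it after the call by lemma~\ref{l:blind}(a), and assign its accesses in the same way. Receptiveness allows the result of $a$ to change. The case of the empty checkpoint is immediate.
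\end{proof}

The compiled thread $Q_w$ performs the operations of $h(w)$ one after the other, as long as loads and calls return what $h(w)$ expects. When one of them does not, or when $h(w)$ is exhausted, let $g$ be the last checkpoint reached. If the unexpected result came from a call, $g$ includes that call with its actual result. The thread then performs the stores $u_g$ and continues as $T$ would after $t_g$. Thus $Q_w$ is a loop-free prologue followed by a jump into the original code.

Let $T^\circ$ be the union of the threads $Q_w$ for $w\in\sem T^*$, that is, their nondeterministic choice.

\subsection{Semantic preservation}

\begin{theorem}\label{t:realize}
$T^\circ$ is a valid compilation of $T$, and every word of $\sem T^*$ has an expansion in $\sem{T^\circ}$.
\end{theorem}

\begin{proof}
The second claim holds because $h(w)\in Q_w$. For the first, we check that every word of $Q_w$ is justified, and apply theorem~\ref{t:valid}. A trace of $Q_w$ has one of two forms. It may be $g\,\ell\,u_g\,t'$ with $t_g\,t'\in T$. By lemma~\ref{l:check}, its words then summarize words of $t_g\,t'$, the letters of $t'$ being matched one for one. Otherwise it is $g\,\ell\,u'$, where $u'$ is a prefix of $u_g$. Then lemma~\ref{l:check} gives a justification whose pending chains are those of the remaining stores of $u_g$.
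\end{proof}

\section{Thread inlining}\label{s:inline}

We can now prove the main result.

\begin{theorem}[Optimality]\label{t:main}
$\M$ is the least admissible model. In particular, $\M\subseteq\Cpp$. Likewise, $\Mloc$ is the least model that contains $\SC$ and validates all valid compilations.
\end{theorem}

\begin{proof}
$\M$ contains $\SC$. By theorem~\ref{t:valid}, a valid compilation can only shrink the set $D(i)$ at a leaf, and all the operations above the leaves are monotone. For inlining, note that
\[
\sem{T_1\otimes T_2}^*\subseteq\bigl(\sem{T_1}^*\otimes\sem{T_2}^*\bigr)^*=D(1,2).
\]
So a leaf that carries the inlined thread can be replaced by the subtree $(1,2)$. Hence $\M$ is admissible.

Now associate a thread $U_\theta$ with each tree:
\[
U_i=T_i^\circ,\qquad U_{(\theta_1,\theta_2)}=(U_{\theta_1}\otimes U_{\theta_2})^\circ.
\]
It is obtained from the threads at the leaves by inlinings and valid compilations. We claim that every word of $D(\theta)$ has an expansion in $\sem{U_\theta}$. At a leaf this is theorem~\ref{t:realize}. At a node, the induction hypothesis and lemma~\ref{l:expand}(c) show that every word of $D(\theta_1)\otimes D(\theta_2)$ has an expansion in $\sem{U_{\theta_1}\otimes U_{\theta_2}}$. By lemma~\ref{l:expand}(a), the expansion justifies whatever the original word justifies. Hence $D(\theta)\subseteq\sem{U_{\theta_1}\otimes U_{\theta_2}}^*$, and theorem~\ref{t:realize} proves the claim.

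Let $\theta$ contain all the threads, let $P'$ be $P$ with its threads replaced by $U_\theta$, and let $\N$ be admissible. By the claim and lemma~\ref{l:expand}(b),
\[
\beh(D(\theta))\subseteq\SC(P')\subseteq\N(P')\subseteq\N(P).
\]
For $\Mloc$, use only the arguments about leaves, and let $P'$ have the threads $T_1^\circ,\dots,T_n^\circ$.
\end{proof}

A given behavior involves finitely many justifications. It therefore needs only finitely many of the prologues $Q_w$ at each node.

\section{Peephole transformations}\label{s:peep}

One might hope to escape theorem~\ref{t:main} by giving up unusual compilations and keeping the familiar ones. For a large class of threads this gains nothing.

\subsection{Code transformation}

Consider the following rules, in which $K$ and $K_1$ stand for the rest of a thread.
\begin{enumerate}
\item Load introduction: $K$ becomes $r:=x;\ K$, with $r$ unused.
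\item Redundant load elimination: $r:=x;\ r':=x;\ K$ becomes $r:=x;\ r':=r;\ K$.
\item Redundant store elimination: the store is removed from
\[
r:=x;\ \mathtt{if}\ r=v\ \mathtt{then}\ (x:=v;\ K)\ \mathtt{else}\ K_1.
\]
\item Reordering: two adjacent accesses to different locations are exchanged, if the second does not use the result of the first.
\end{enumerate}
Suppose a rule rewrites $K$ into $K'$, and $t\,K\subseteq T$. The corresponding \emph{peephole step} turns $T$ into $T\cup t\,K'$. It duplicates a piece of code under a nondeterministic choice, which leaves the traces unchanged, and then rewrites one copy. Peephole steps are valid compilations by theorem~\ref{t:valid}. Indeed, every new word summarizes an old one, except that a word stopping between two exchanged accesses leaves one of them pending.

\subsection{Completeness}

Call a thread \emph{write-once} if, within each segment, it never accesses a location again after storing to it.

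\begin{theorem}\label{t:peep}
Let $\N$ contain $\SC$ and validate peephole steps. If the threads of $P$ are write-once, then $\Mloc(P)\subseteq\N(P)$.
\end{theorem}

\begin{proof}
Let $\widehat T$ be the union of the threads derivable from $T$ by peephole steps. Steps only add traces and remain applicable to larger threads. So every finite subset of $\widehat T$ lies in one derivable thread. The set $\widehat T$ is prefix-closed and is closed under these operations on traces:
\begin{enumerate}
\item[(a)] inserting a load anywhere;
\item[(b)] merging two adjacent equal loads;
\item[(c)] deleting $\st(x,v)$ right after $\ld(x,v)$;
\item[(d)] exchanging adjacent accesses to different locations, with one proviso: to turn $t\cdot\ld\cdot\st\cdot t'$ into $t\cdot\st\cdot\ld\cdot t'$, we must have $t\cdot\st\in\widehat T$.
\end{enumerate}
Each operation is an application of the corresponding rule. Rules 2 and 4 require the second access to follow the first one whatever value the first one loads. If the second access is a load, (a) arranges this. If it is a store, we apply (a) to $t\cdot\st$.

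By lemma~\ref{l:expand}, it suffices to show that each $w\in\sem T^*$ has an expansion in $\sem{\widehat T}$. In any justification, the chain of a changing letter on $x$ contains the last access to $x$ in its segment. Later letters on $x$ in that segment therefore have empty chains. Deleting them leaves a word of $\sem T^*$ whose expansions are expansions of $w$. So we may assume that there are no such letters.

We show by induction on length that every prefix $g$ of $h(w)$ lies in $\widehat T$. If $g$ ends with a load, use (a). Otherwise $g$ is a checkpoint. Take $t_g$ and the assignment from the proof of lemma~\ref{l:check}. We turn the segments of $t_g$ into those of $g$ from left to right, each in four stages.

First, move all the loads before all the stores. This is possible by (d), since $T$ is write-once.

Second, consider a store $\st(x,v)$ that is assigned to a load of $g$. That load is $\ld(x,v)$. Insert a copy of it, assigned to the same load, at the end of the loads. Move the store next to the copy and delete the store by (c).

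Third, sort the loads according to their images in $g$, merge those with the same image, and insert the missing ones. Sort the stores as in $g\,u_g$, and drop those of $u_g$, which occur only at the very end of the trace. The segment now consists of the loads of the corresponding segment of $g$, followed by its stores.

Fourth, move each store up to its place in $g$, starting with the first. The loads that it crosses follow it in $g$, so they are on other locations. The proviso of (d) asks for a prefix of $g$ ending with this store, with some loads inserted before the store. That prefix is proper, since a load follows it. It lies in $\widehat T$ by the induction hypothesis, and (a) inserts the loads.
\end{proof}

For instance, consider this variant of an example of Jagadeesan et al.\ \cite{PwP}:
\[
r:=y;\ \mathtt{if}\ b\ \mathtt{then}\ (x:=r;\ \mathtt{print}(r))\ \mathtt{else}\ x:=1 \pl y:=x \pl b:=1.
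\]
The first thread can contribute $\lt x01$, justified by loading $0$ from $y$ and $b$. It can go on with $\lt y11\lt b11$ and print $1$, justified by the other branch. The value $1$ has then travelled around a cycle, although the assignment $x:=1$ is absent from the final justification. Outcomes of this kind are often regarded as thin air. By theorem~\ref{t:peep}, a model can forbid this one only by giving up some peephole step.

\section{Value-range analysis}\label{s:range}

\subsection{Static analysis}

A \emph{range} $I$ gives a set $I_x$ of values for each location. A memory or a word is \emph{in range} if every value that it shows for $x$ lies in $I_x$. A trace is \emph{$I$-fed} if its loads return values in range. The program $P$ \emph{respects} $I$ if the following hold:
\begin{itemize}
\item its initial memory is in range;
\item its world takes memories in range to memories in range;
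\item in every $I$-fed trace of each thread, all stores write values in range.
\end{itemize}
The last condition is checked one thread at a time and is circular: it assumes of the loads what it proves of the stores. Soundness of this reasoning is a standard test for the absence of thin-air values \cite{PS}. It fails for $\Cpp$, since program~\eqref{e:oota} respects the range $\{0\}$.

\subsection{Semantic preservation}

\begin{theorem}\label{t:range}
Let $P$ respect $I$.
\begin{enumerate}
\item Every execution in $D(\theta)$ is in range, and each of its calls occurs in an $I$-fed trace of some thread.
\item Let $P'$ be obtained by replacing each $T_i$ by a thread whose $I$-fed traces belong to $T_i$. Then $\M(P')\subseteq\M(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a prefix-closed set $L$ \emph{safe} if, whenever $p\,\lt xv{v'}\in L$ with $p$ in range and $v\in I_x$, we have $v'\in I_x$. Each $\sem{T_i}$ is safe, and $\otimes$ preserves safety.

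Let $L$ be safe and let $s\in L$ justify $p$. Assume that $p$ is in range, except possibly for the value $v'$ of a last letter $\lt xv{v'}$. We claim that $s$ and $p$ are both in range. The headers of $s$ are those of $p$. Proceed by induction along $s$. An access letter of $s$ starts either from the value left by an earlier letter of $s$, or from the first value of its chain. First values of chains are in range by assumption, with one possible exception: the pending chain on $x$, which starts from $v'$. But $v'$ either equals $v$ or was left by the last letter in the chain of $\lt xv{v'}$, which comes earlier in $s$. So every letter starts in range, and ends in range by safety. The same alternative shows that $v'\in I_x$.

By the claim, $L^*$ is safe, and its words in range are justified by words of $L$ in range. Induction on $\theta$ now gives three facts. First, $D(\theta)$ is safe. Second, the calls of its words in range occur in $I$-fed traces. Third, since $P'$ also respects $I$, the words in range of the set $D(\theta)$ for $P'$ belong to the set $D(\theta)$ for $P$. Finally, an execution that lies in a safe set is in range, by induction on its length. Both parts follow.
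\end{proof}

By part~1, program~\eqref{e:oota} can print only $0$. Part~2 lets a compiler change the code arbitrarily on the paths that follow a load out of range.

\section{Race-free programs}\label{s:drf}

In this section the world is plain and no two threads share a call name. The threads are \emph{deterministic}: after any trace, at most one operation is possible, namely a load from a given location, a given store, or a call with a given name. Two accesses \emph{conflict} if they are on the same location and one is a store. The program is \emph{race-free} if no $\SC$ execution contains consecutive conflicting accesses by different threads.

\begin{theorem}\label{t:drf}
If $P$ is race-free, then $\M(P)=\SC(P)$.
\end{theorem}

A justification may revise the past of a thread, so we cannot follow a single source run through an execution. Instead we find an assume-guarantee property that is preserved by both $*$ and $\otimes$.

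\subsection{Reference runs}

An $\SC$ execution is \emph{serial} if it is a succession of blocks, each consisting of a whole segment of one thread and the call that closes it. By determinism, a behavior $B$ has at most one serial execution. If it has one, we call $B$ serial and write $\mu(B)$ for the final memory. After this execution, let thread $i$ run alone until its next call, possibly forever. This is its \emph{reference run}. Let $A_i$ be the set of locations that it accesses, and $S_i\subseteq A_i$ the set of those to which it stores.

\begin{lemma}\label{l:disjoint}
$S_i\cap A_j=\emptyset$ for $i\ne j$.
\end{lemma}

\begin{proof}
Otherwise, take a conflicting pair of accesses from the two runs whose pair of positions is minimal. The parts of the runs before these accesses do not conflict, so they can be executed one after the other. The two accesses can follow, and they form a race.
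\end{proof}

Hence a block of thread $j$ alters neither the reference run of another thread $i$ nor the values on $A_i$. Each segment opened during $B$ therefore has a single reference run. This run has \emph{initial values} on $A_i$ and, if it reaches a call, \emph{final values} on $S_i$.

\subsection{The invariant}

Fix a serial behavior $B$ and a set $G$ of threads. We consider words whose calls form a prefix of the subsequence of $B$ due to $G$. At each position of such a word, each $i\in G$ is in a definite segment, and $A_i$ and $S_i$ refer to this segment. Write $A_G$ and $S_G$ for their unions over $G$. These segments are open at the same time in the serial execution, so lemma~\ref{l:disjoint} applies to them.

Such a word is \emph{undisturbed} if the following hold, where $p$ denotes the prefix before the letter considered.
\begin{enumerate}
\item[(U1)] Every letter $\lt xv{v'}$ with $x\in A_G$ has $v=\last(p)(x)$.
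\item[(U2)] Let $m$ be a header and $i\in G$. If $m$ is the first header or belongs to a call of $i$, it agrees on the new $A_i$ with the initial values. Otherwise it agrees on $A_i$ with $\last(p)$.
\end{enumerate}
A prefix-closed set $L$, whose calls are all calls of $G$, is \emph{disciplined} if every undisturbed $w\in L$ satisfies the following.
\begin{enumerate}
\item[(D1)] Every changing letter of $w$ is on a location of $S_G$.
\item[(D2)] If $w\,(a,m)\in L$ and $a$ is a call of thread $i$, then the current reference run of $i$ reaches a call with the name of $a$, and $\last(w)$ agrees on $S_i$ with its final values.
\end{enumerate}
In (D2), the call $a$ is not required to continue $B$.

Suppose $G$ is partitioned into sets $G_j$, and $w$ interleaves words $w_j$, where $w_j$ carries the calls of $G_j$. Call $w$ \emph{separated} if every changing letter of $w_j$ is on a location of $S_{G_j}$.

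\begin{lemma}\label{l:split}
If $w$ is undisturbed and separated, then each $w_j$ is undisturbed for $G_j$, and $\last(w_j)$ agrees with $\last(w)$ on $A_{G_j}$.
\end{lemma}

\begin{proof}
By induction on $w$. A new letter of $w_j$ satisfies (U1) or (U2) in $w_j$, because it does so in $w$ and the last values agreed before it. It preserves the agreement for $j$. For $k\ne j$, it leaves $\last(w)$ unchanged on $A_{G_k}$. For a call letter this is (U2). For an access letter it follows from (U1), separation and lemma~\ref{l:disjoint}.
\end{proof}

\begin{lemma}\label{l:disc}
$D(\theta)$ is disciplined for the set of leaves of $\theta$.
\end{lemma}

\begin{proof}
In an undisturbed word of $\sem{T_i}$, the thread loads the same values as in its reference runs. By determinism it follows these runs, so $\sem{T_i}$ is disciplined.

Let $L$ be disciplined, and let $w\in L^*$ be undisturbed and justified by $s\in L$. In each segment, the letters of $w$ on a location of $A_G$ form one chain that starts from the header value. So do the letters of $s$, and in every closed segment the two chains have the same end. Hence $s$ is undisturbed. The chain of a changing letter contains a changing letter, so (D1) passes from $s$ to $w$. If $w\,(a,m)\in L^*$, lemma~\ref{l:blind}(a) gives $s'\,(a,m)\in L$ with $s'\succeq w$. As before, $s'$ is undisturbed, and $\last(s')$ agrees with $\last(w)$ on $A_G$. This gives (D2).

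Let $L_1$ and $L_2$ be disciplined for disjoint sets $G_1$ and $G_2$. An undisturbed word of $L_1\otimes L_2$ is separated, by induction on its length. Indeed, lemma~\ref{l:split} for a prefix shows that the component extended by the next letter is undisturbed, and (D1) applies to that component. This proves (D1), and lemma~\ref{l:split} transfers (D2) from the components.
\end{proof}

\subsection{Semantic preservation}

Let $G$ now be the set of all threads. An execution with serial behavior is \emph{orderly} if its changing letters are on locations of $S_G$ and, at each call of a thread $i$, the memory agrees on $S_i$ with the final values of the segment being closed.

\begin{lemma}\label{l:orderly}
An orderly execution is undisturbed.
\end{lemma}

\begin{proof}
(U1) holds in any execution, and the second half of (U2) holds because the world is plain. By induction, for each prefix $p$ with behavior $B'$, the memory $\last(p)$ agrees with $\mu(B')$ outside $S_G$. Just after a call of $i$, it even agrees outside $\bigcup_{j\ne i}S_j$. By lemma~\ref{l:disjoint} it then agrees on the new $A_i$, which gives the first half of (U2).
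\end{proof}

\begin{proof}[Proof of theorem~\ref{t:drf}]
We show by induction on length that every execution in $D(\theta)$ has a serial behavior and is orderly. Suppose this holds for $p$. Then $p$ is undisturbed by lemma~\ref{l:orderly}, and we apply lemma~\ref{l:disc} with $B$ the behavior of $p$. If the next letter is an access, the longer execution is still undisturbed, and (D1) makes it orderly. If it is a call, (D2) shows that the calling thread can extend the serial execution by a block ending in this call. The world accepts the call, since it ignores the memory. So the longer behavior is serial, and by (D2) the execution is orderly.
\end{proof}

\section{Out-of-order processors}\label{s:hw}

\subsection{The target machine}

Suppose that the threads are given by deterministic machine code that computes on registers, branches, loads, stores and makes calls. In a run, a value \emph{depends on} a load if it is computed from the result of this load. The computation may pass through registers, and through any load that reads from a store of the same thread and segment.

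An \emph{out-of-order execution} consists of a trace for each thread and a total order $<$ on all their events. The calls form a run of the world, each acting on the memory produced by the events before it in $<$. The \emph{writes} to a location are its initialization, the stores to it, and the calls that modify it. A load reads from the $<$-latest write to its location among those that precede it in $<$ or in its own trace. Finally, if $e$ precedes $f$ in a trace, then $e<f$ in the following cases.
\begin{enumerate}
\item[(H1)] $e$ or $f$ is a call.
\item[(H2)] $f$ is a store to the location of $e$.
\item[(H3)] $e$ and $f$ load one location from different writes, and no store to it lies between them in the trace.
\item[(H4)] $f$ is a store, and either its value, or some address or branch condition computed up to and including $f$, depends on the load $e$.
\end{enumerate}
With calls placed between full fences, these conditions follow from the load value axiom and rules 1, 2, 4 and 9--13 of the RISC-V model \cite{RISCV}. The Armv8 model \cite{Pulte} has counterparts of these rules, and x86-TSO is stronger.

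\subsection{Semantic preservation}

\begin{theorem}\label{t:hw}
The behavior of an out-of-order execution of $P$ belongs to $\Mloc(P)$.
\end{theorem}

\begin{proof}
Call a load \emph{early} if it precedes in $<$ the write that it reads. By (H1), this write is a store of the same thread and segment. List the events in the order $<$, omit the early loads, and annotate with the current memory. The result is an execution. Fix a thread, with trace $t$ and contribution $w$. By (H1), $w$ has the calls of $t$, and every access stays in its segment. We must justify each prefix $p$ of $w$.

\emph{Anchors.} The anchor of a store is the store itself. The anchor of a load that reads a store of its own thread and segment is this store. The anchor of any other load is the $<$-first load of its segment that reads the same location from the same write. Anchors are letters of $w$. The anchor of an access that is not early does not come after it in $<$.

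We claim that anchors never decrease along the accesses of a segment to one location. Let $e$ and $f$ be consecutive such accesses. If $f$ is a store, the claim follows from (H2). If $f$ is a load that reads $e$, or reads the same write as the load $e$, the anchors are equal. In the remaining cases, let $d_0$ be $e$ if $e$ is a store, and the write read by $e$ otherwise. Then $f$ reads a write $d>d_0$; when $e$ is a load, this uses (H3). The write $d$ is not a store of this thread and segment, because all such stores visible to $f$ are at most $d_0$. So the anchor of $f$ is a load after $d$. The anchor of $e$ is either $d_0$ or a load that reads $d_0$ and is not early, so it comes before $d$. This proves the claim.

The accesses anchored at a letter thus form a chain with the same ends as the letter. This takes care of the closed segments of $p$.

\emph{The last segment.} Call an access of this segment \emph{done} if its anchor lies in $p$. On each location, the done accesses come first in $t$. If no store is done, cut $t$ at the start of the segment and give empty chains to the letters of $p$ in it. Otherwise, let $f$ be the last done store in $t$.

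Rerun the segment up to $f$. A done load returns its original value. Any other load of $x$ returns the value of the last preceding store to $x$ that is not done, or $\last(p)(x)$ if there is none. Call a load \emph{relevant} if an address or branch condition up to $f$, or the value of a done store, depends on it. By (H4), a relevant load precedes some done store in $<$. So either it is done, or it is early and reads a store that is not done. In the second case, this store is the last one to its location before the load, and the loads on which its value depends are themselves relevant.

By induction along the segment, the rerun follows the original path, with the original addresses, and with the original values for the relevant loads and the done stores. Its done accesses provide the chains for the letters of $p$. Only loads after $f$ are missing from these chains, which does not affect their ends. Its other accesses form pending chains. Hence $p$ is justified.
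\end{proof}

By theorems~\ref{t:main} and~\ref{t:hw}, any sequence of valid compilations and inlinings, followed by execution on such a processor, yields a behavior in $\M(P)$. By theorem~\ref{t:main}, every behavior in $\M(P)$ can be obtained by such a sequence, even on an in-order machine.

\section{Processors without multi-copy atomicity}\label{s:power}

On Power, the target of \cite{Leroy}, a store may become visible to different threads at different times. The same method applies with a weaker machine in place of $\SC$. In this section, programs have plain worlds.

\subsection{The target machine and the model}

In a $\Cpp$ execution, a load \emph{reads from} the last preceding store to its location, if there is one. The execution is \emph{causal} if the union of reads-from, the order of calls and the orders of the threads' traces is acyclic. Let $\RC(P)$ be the set of behaviors of causal executions. This is RC11 \cite{RC11} on our fragment.

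Let $T^\top$ be the set of traces all of whose words lie in $\sem T^*$. It is prefix-closed. It is receptive for loads by lemma~\ref{l:blind}(b), and for calls by lemma~\ref{l:blind}(a) and the receptiveness of $T$. By theorem~\ref{t:valid}, it is the greatest valid compilation of $T$. Define
\[
V_i=T_i^\top,\qquad V_{(\theta_1,\theta_2)}=(V_{\theta_1}\otimes V_{\theta_2})^\top.
\]
By induction, $\sem{V_\theta}\subseteq D(\theta)$. Let $\Mc(P)$ be the union of the $\RC$ behaviors of the programs with threads $V_{\theta_1},\dots,V_{\theta_k}$, over all forests $\theta_1,\dots,\theta_k$ whose leaves partition the threads of $P$.

A $\Cpp$ execution of machine code \emph{respects dependencies} if the following union is acyclic: reads-from, the order of calls, and the pairs in trace order that are on the same location or satisfy (H1) or (H4). Executions on Power, with calls placed between \texttt{sync} instructions, are of this kind. They satisfy the coherence and fence axioms of C++ \cite{RC11}. Moreover, in the model of \cite{Cats}, every path of such pairs from a load to a store is ordered by preserved program order or by a fence, and these orders are acyclic together with reads-from between threads.

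\subsection{Semantic preservation}

\begin{theorem}\label{t:causal}
\begin{enumerate}
\item $\Mc$ is the least model that contains $\RC$ and validates inlining and all valid compilations.
\item The behavior of an execution that respects dependencies belongs to $\Mc(P)$.
\item If $P$ respects $I$, the executions that define $\Mc(P)$ load and store only values in range, and each of their calls occurs in an $I$-fed trace of some $T_i$.
\item If $P$ is race-free in the sense of section~\ref{s:drf}, then $\Mc(P)=\SC(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The threads $V_\theta$ are obtained by the transformations in question, so every such model contains $\Mc$. Conversely, $T\subseteq T^\top$, and $Q^\top\subseteq T^\top$ whenever $Q$ is a valid compilation of $T$. The first paragraph of the proof of theorem~\ref{t:main} then applies unchanged.

2. Extend the acyclic union to a total order $<$, and sort each trace by $<$. This preserves the segments and the order on each location. Consider any word $p$ of a prefix of a sorted trace. Apply the rerun from the proof of theorem~\ref{t:hw}, with each access as its own anchor. Every relevant load is done, and the argument does not depend on the annotation. So $p$ is justified. The sorted traces therefore belong to the threads $T_i^\top$, and for them the execution is causal.

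3. Order the events compatibly with causality, and consider the first store out of range. The loads before it in its trace are in range. Annotate this prefix of the trace with values in range. We obtain a word of some $D(\theta_j)$ that contradicts safety, as established in the proof of theorem~\ref{t:range}. So all accesses are in range. Each trace then has a word in range, and the same proof gives the statement on calls.

4. Order the events compatibly with causality. List the first $n$ of them in the order of the execution, and annotate them afresh with the current memory. Each load keeps the store that it reads, so this gives an execution $e_n$. Its $j$-th component is a permutation of a word $w_j\in D(\theta_j)$. Let $G_j$ be the set of leaves of $\theta_j$. We show that $e_n$ has a serial behavior and is orderly and separated. Assume this for $n$. By lemmas~\ref{l:orderly} and~\ref{l:split}, each $w_j$ is undisturbed, since permutations do not affect this property. Lemma~\ref{l:split} also applies to the prefixes of $e_n$. Let the next event belong to component $j$.

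If it is a load, there is nothing to check. If it is a call, it comes after all the other calls and after all the events of $w_j$. The memory at that point agrees with $\last(w_j)$ on $A_{G_j}$. By (D2), the behavior remains serial and the execution orderly. No other letter is altered.

If it is a store to $x$, it comes after all the calls of $w_j$ and all its accesses to $x$. If $x\in A_{G_j}$, the overwritten value is $\last(w_j)(x)$. So the extended word is undisturbed, and by (D1) the store can change $x$ only if $x\in S_{G_j}$. If it does not change $x$, no other letter is altered.

Suppose it does, and suppose that $e_n$ has an access to $x$ at a later position. The first such access cannot be a load, since no load of $e_n$ reads from the new store. So it is a store of another component $k$. The current segments of $G_j$ are still open at that position, so $x\notin A_{G_k}$ there. We can annotate this store with a different overwritten value to make it changing. The resulting word of $V_{\theta_k}$ is undisturbed and violates (D1), which is impossible. Hence the only other alterations are to the value of $x$ in later headers. The calls concerned close segments whose sets $S_i$ do not contain $x$, so the execution remains orderly and separated.
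\end{proof}

\section{Discussion and perspectives}\label{s:discussion}

\subsection{On verified compilers}

Theorem~\ref{t:valid} gives a proof obligation for a compiler pass, $\sem Q\subseteq\sem T^*$, that mentions neither other threads nor executions. The obligation is complete for correctness in C++, so it can also serve as the specification of a translation validator. Thread-local passes that are already correct for C++ need no new proof to be correct for $\M$. The proofs in this article are on paper, and we have not connected them to the CompCert development.

\subsection{On the language}

Release and acquire accesses and read-modify-write operations are available only as calls, hence with full fences. We claim no optimality for their weaker forms. We also do not treat nonatomic accesses with undefined behavior on races, or dynamic allocation.

Calls are opaque to our transformations. Removing a fence, moving code into a critical section, and keeping a shared location in a register across a call all use knowledge of the callee, and $\M$ need not validate them. For $\Mc$, we have proved the absence of values out of range, but not the soundness of value-range optimizations.

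\subsection{On progress}

Behaviors are finite, so our theorems concern safety and the results of terminating runs, not fairness or divergence. The lower bound does not exploit this: the prologues of section~\ref{s:transf} never wait, and they always hand control back to the source code. Inlining threads that make blocking calls can of course affect progress.

\section{Related work}\label{s:related}

Verified compilers have been extended to race-free programs \cite{Jiang} and to programs under TSO \cite{TSO}. Cho et al.\ \cite{Cho} justify optimizations of nonatomic accesses by sequential reasoning over a promising semantics.

The closest earlier work is the promising semantics \cite{PS,PS2}, from which we take the idea of allowing an early store when the thread can reach it by running alone. That work covers more of C++ than we do, and proves the soundness of many transformations, including value-range optimizations in \cite{PS2}. It does not prove a converse, and it does not validate inlining. $\Mloc$ resembles a multi-copy atomic promising semantics in which a justification may revise the whole past of a thread. We do not claim that it coincides with any published version. Justification by other executions goes back to the Java model \cite{JMM} and also underlies \cite{JR,Weakestmo}. Jeffrey and Riely \cite{JR} mention closure under inlining as a possible goal. To our knowledge, $\M$ is the first model proved to combine inlining with the reordering of loads and stores and with the guarantees of sections~\ref{s:range} and~\ref{s:drf}.

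Another line of work computes semantic dependencies from the code \cite{MRD,PwP,PwT,SMRD}, most recently for retry loops \cite{Kissig}. Lahav \cite{Lahav} argues by example that such dependencies cannot be determined thread by thread. Our thread-local condition escapes this argument because words record values that a thread could have seen, and not only those that its source code loads. Moiseenko et al.\ \cite{Moiseenko} strengthen an earlier model in order to exclude surprising outcomes. Theorems~\ref{t:main} and~\ref{t:peep} say exactly how far any such strengthening can go, on our fragment, for the transformations considered. Stern et al.\ \cite{Stern} argue that existing implementations produce no thin-air values, under assumptions on their treatment of atomics. Theorems~\ref{t:range}, \ref{t:hw} and~\ref{t:causal} prove a statement of this kind for all valid compilations.

Memory models have been defined or explained by program transformations in \cite{RAO,Ferreira,Sevcik,LV,PPS}. These works start from specified rules or from a specified relation between programs. We start from all transformations that are correct for C++ and obtain a description in which transformations no longer appear.

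Summaries are a location-by-location form of the stuttering and mumbling of Brookes \cite{Brookes}, and the test in theorem~\ref{t:valid} adapts his proof of full abstraction. Svyatlovskiy et al.\ \cite{Svyat} study the contexts that such proofs require, and Dodds et al.\ \cite{Dodds} give a fully abstract denotation for a different fragment of C11. Finally, the passage from $\sem T$ to $\sem T^*$ is close in spirit to taking the realizable part of a specification, which Abadi and Lamport \cite{AL} use to make circular assume-guarantee reasoning sound.

\section{Conclusions}\label{s:conclusions}

For relaxed loads and stores, the thin-air problem has a best solution. The behaviors that correct compilers can produce are exactly those in which each thread, or each group of inlined threads, can justify its actions at every moment from what it has already seen. This condition is strong enough for invariant reasoning and for the race-freedom guarantee. Any stronger model must give up inlining or a compilation that C++ currently permits. The main remaining task is to obtain an equally explicit description for the weaker forms of synchronization in C++.

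\end{document}
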